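\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bigthm}{Main Theorem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\PP{\mathbb P}
\def\qhs{\mathbb Q\text{HS}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tX}{\widetilde X}
\newcommand{\Bsp}{B^{\mathrm{sp}}}
\newcommand{\sw}{\operatorname{sw}}

\begin{document}

\title[The codimension of the splice quotients]
{On the codimension of the splice quotients among surface singularities with a given link}
\author{Claude}
\date{Autonomous unpublished manuscript}

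\begin{abstract}
The semigroup and congruence conditions of Neumann and Wahl decide which
rational homology spheres are links of splice quotients. They do not say how
many of the singularities with such a link are splice quotients. We answer this
question for every link. The splice quotients form a closed analytic subset in
any family of resolutions with constant graph. In a complete family this subset
is smooth, and its codimension is a topological invariant, for which we give a
formula in terms of Seiberg--Witten invariants. The codimension is at least
$p_g-1$, and it vanishes only for rational and minimally elliptic graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $(X,0)$ be a complex normal surface singularity whose link $\Sigma$ is a
rational homology sphere ($\qhs$). The exceptional set $E=\bigcup_{v\in V}E_v$
of the minimal good resolution $\tX\to X$ is then a tree of rational curves. By
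a theorem of W. Neumann \cite{N81}, its dual graph $\Gamma$ carries the same
information as the oriented manifold $\Sigma$. One graph usually supports many
analytic types, and for most of them no equations are known.

The main exceptions are the \emph{splice quotients} of Neumann and J. Wahl
\cite{NW}. These are quotients of explicit complete intersections by
$H_1(\Sigma,\Z)$, and they exist exactly when $\Gamma$ satisfies the semigroup
and congruence conditions. They include the weighted homogeneous singularities
with $\qhs$ link \cite{N83}. T. Okuma proved that they include all rational
singularities and all minimally elliptic ones with $\qhs$ link \cite{Ok06}.

E. Sell \cite{Sell} separates the problem of measuring this class into a
topological part and an analytic part, and she solves the topological part for
the surfaces $z^n=f(x,y)$ with $f$ irreducible. The analytic part asks how large
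the splice quotients are among all singularities with the same graph. Here much
of our knowledge comes from examples. I. Luengo-Velasco, A. Melle-Hern\'andez and
A. N\'emethi found Gorenstein singularities that have the link of a splice
quotient without being one \cite{LMN}. J. Stevens conjectured that this is the
typical behavior \cite{St}. Even a positive weight deformation of a weighted
homogeneous hypersurface can leave the class \cite{thesis,ECT}. For elliptic
singularities, J. Nagy and N\'emethi characterized the splice quotients by means
of the Abel map \cite{NN3}.

We treat all graphs at once. The analytic types near $\tX$ are parametrized by
H. Laufer's deformation space \cite{La73}. It is smooth, with tangent space
$H^1(\tX,S)$, where $S$ is the sheaf of vector fields tangent to every $E_v$. A
family of resolutions with graph $\Gamma$ is called \emph{complete} at a point
if its Kodaira--Spencer map onto $H^1(\tX,S)$ is surjective there. Let $\delta_v$
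be the valency of $v$, and define the rational cycle $E_v^*$ by
$E_v^*\cdot E_v=-1$ and $E_v^*\cdot E_u=0$ for $u\ne v$. The remaining notation
is standard and is recalled in \S\ref{n-w}: $Z_K$ is the anticanonical cycle,
$\sw$ is the Seiberg--Witten invariant, and $Q$ is the counting function of the
topological Poincar\'e series. A graph without nodes is rational, so we leave
that case aside.

\begin{bigthm}
Let $\Gamma$ be a minimal good resolution graph with $\qhs$ link and at least one
node, and suppose that it satisfies the semigroup and congruence conditions. Put
$$c(\Gamma)=\sum_{v\in V}(\delta_v-2)\left(\sw(E_v^*)
+\frac{(Z_K-2E_v^*)^2+|V|}{8}+Q(E_v^*)\right).$$
In a family of resolutions with graph $\Gamma$ over a complex manifold $B$, let
$\Bsp$ be the set of points whose fiber resolves a splice quotient.
\begin{itemize}
\item[(i)] $\Bsp$ is a closed analytic subset of $B$.
\item[(ii)] At each of its points where the family is complete, $\Bsp$ is a
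submanifold of codimension $c(\Gamma)$.
\item[(iii)] For every splice quotient $X$ with graph $\Gamma$,
$$c(\Gamma)=\sum_{v\in V}(2-\delta_v)\,h^1\big(\tX,\cO(-E_v^*)\big)\ \ge\ p_g(X)-1,$$
and $c(\Gamma)\ge p_g(X)$ if $X$ is not Gorenstein.
\end{itemize}
\end{bigthm}

Thus the number of conditions that a singularity must satisfy in order to be a
splice quotient can be read from its link, although $h^1(\tX,S)$ itself cannot.
The statement is modelled on Wahl's theorem that the equisingular stratum of a
plane curve is smooth \cite{Wa74}. Part (i) is not a formal consequence of
semicontinuity. The functions that define a splice quotient could a priori
acquire extra zeros along $E$ in a limit where the cohomology jumps, and we have
to exclude this.

\begin{corollary}\label{cor}
Let $\Gamma$ be as in the Main Theorem, and let $p_g$ be the geometric genus of
its splice quotients.
\begin{itemize}
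\item[(a)] $c(\Gamma)=0$ if and only if $\Gamma$ is rational or minimally elliptic.
\item[(b)] In a complete family, every splice quotient lies on an analytic germ
of codimension at most $p_g$ that consists of $\Q$-Gorenstein singularities. So
if $c(\Gamma)>p_g$, every splice quotient with graph $\Gamma$ is a limit of
$\Q$-Gorenstein singularities with graph $\Gamma$ that are not splice quotients.
\end{itemize}
\end{corollary}

We do not determine the exact dimension of the $\Q$-Gorenstein locus. The
following cases are worked out in \S\ref{proofsec}.

\begin{example}\label{ex}\mbox{}
\begin{itemize}
\item For the Brieskorn homology sphere $\Sigma(p,q,r)$, the genus $p_g$ is the
number of triples of positive integers with $i/p+j/q+k/r\le1$. The codimension
$c(\Gamma)$ is the total number of entries greater than $1$ in these triples.
\item For $\Sigma(2,13,31)$, one of the links in \cite{LMN}, this gives $p_g=40$
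and $c(\Gamma)=61$.
\item For the two-node link of $z^7=y^5+(x^3+y^2)^2$, a member of the family in
the introduction of \cite{Sell}, we have $p_g=13$ and $c(\Gamma)=17$.
\item For every weighted homogeneous hypersurface with $\qhs$ link, the splice
quotients form a submanifold of the deformations of nonnegative weight, of
explicit codimension (Corollary \ref{whcor}). For $z^2=x^4+y^9$ the codimension
is one. This agrees with the observation in \cite{ECT} that adding $xy^7$ destroys
the splice quotient property.
\end{itemize}
\end{example}

Section \ref{n-w} collects the facts about splice quotients that we use, and
section \ref{fam} does the same for families of resolutions. In section
\ref{lim} we prove that the splice quotients are closed under limits. Section
\ref{normal} identifies the normal bundle of a splice quotient and shows that all
its sections come from actual deformations. These results are combined in
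section \ref{proofsec}.

\section{The Neumann-Wahl construction}\label{n-w}

In this section $\tX$ is any good resolution of a singularity with $\qhs$ link,
regarded as a germ along $E$. A \emph{node} is a vertex with $\delta_v\ge3$. We
write $W$ for the set of leaves, $t=|W|$, and $U=\tX-E$. The \emph{branches} of
a vertex $v$ are the components of $\Gamma-v$.

\subsection{Natural line bundles}
Let $L=\bigoplus\Z E_v$, $L'=\bigoplus\Z E_v^*$ and $H=L'/L\cong H_1(\Sigma,\Z)$.
The coefficient of $E_v$ in a rational cycle $l$ is denoted $l_v$, and
$l\equiv l'$ means $l-l'\in L$. All coefficients of $E_v^*$ are positive. The
cycle $Z_K$ is defined by $Z_K\cdot E_v=E_v^2+2$, so that
\begin{equation}\label{ZK}
Z_K-E=\sum_v(\delta_v-2)E_v^*.
\end{equation}
We put $\chi(l)=-l\cdot(l-Z_K)/2$. Positivity of the dual cycles, applied to each
branch of $v$, gives the following.

\begin{lemma}\label{convex}
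Suppose $l\cdot E_u\le0$ for all $u\ne v$. Then the cycle
$l-\big(l_v/(E_v^*)_v\big)E_v^*$ vanishes on each branch of $v$ whose curves are
all orthogonal to $l$, and it has positive coefficients on every other branch.
\end{lemma}

For $l\in L'$, there is a character of $H_1(U,\Z)$ that sends the meridian of
$E_v$ to $\exp(2\pi il_v)$. Let $\cO(-l)$ be the sheaf of multivalued functions
with this monodromy that locally have the form $g\prod x_v^{l_v}$, where $g$ is
holomorphic and $x_v$ is an equation of $E_v$. These line bundles are called
\emph{natural}. Since $\operatorname{Pic}(\tX)$ is torsion free, a line bundle is
natural if and only if one of its powers is defined by a cycle in $L$. The sheaf
$S$ acts on $\cO(-l)$ by differentiation.

Let $(Y,0)\to(X,0)$ be the universal abelian cover. Then $H^0(\cO(-l))$ is the
part of an $H$-eigenspace of $\cO_{Y,0}$ on which the order along each $E_v$ is at
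least $l_v$. Denote its codimension in that eigenspace by $\mathfrak h(l)$. By
Riemann--Roch,
\begin{equation}\label{RR}
\mathfrak h(l)+h^1(\cO(-l))-\chi(l)\quad\text{depends only on the class of $l$ in $H$.}
\end{equation}
Moreover $H^1(\cO(-l))=0$ if $(l-Z_K)\cdot E_v\le0$ for all $v$ \cite{La72}. Hence
$H^1(\cO(-l))$ can be computed on a large cycle $Z$ that depends only on $\Gamma$
and $l$.

\subsection{End curves}
\begin{definition}
The resolution $\tX$ satisfies the \emph{end curve condition} if, for every leaf
$w$, the bundle $\cO(-E_w^*)$ has a section $z_w$ that does not vanish
identically on any $E_v$.
\end{definition}

The zero divisor of $z_w$ is then a smooth curve $C_w$ that meets $E$
transversally at one point of $E_w$. If $\Gamma$ has no node, then $X$ is
rational and the condition is automatic. For $\alpha\in\N^W$, where
$0\in\N$, put $D(\alpha)=\sum\alpha_wE_w^*$. We call $z^\alpha$ an
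\emph{$l$-monomial} if $D(\alpha)\equiv l$ and $D(\alpha)\ge l$.

\begin{theorem}[\cite{NW,ECT}; see also \cite{Ok10}]\label{ect}
Suppose that $\tX$ is the minimal good resolution and that $\Gamma$ has a node.
Then $X$ is a splice quotient if and only if $\tX$ satisfies the end curve
condition. In that case the $z_w$ embed $Y$ in $\C^t$ as an isolated complete
intersection with equations
$$F_{v,i}=0,\qquad v\text{ a node},\quad1\le i\le\delta_v-2,$$
where $F_{v,i}$ is a convergent series in $E_v^*$-monomials.
\end{theorem}

In the usual formulation, $F_{v,i}$ is a combination of admissible monomials and
of monomials of higher $v$-weight, all with the character of $E_v^*$. Such
monomials satisfy $D(\alpha)\ge E_v^*$ by Lemma \ref{convex}.

Expand the \emph{topological Poincar\'e series} as
$\prod_v(1-\mathbf t^{E_v^*})^{\delta_v-2}=\sum_{l\in L'}\zeta(l)\mathbf t^l$,
and put
$$Q(l)=\sum_{l'\equiv l,\ l'\not\ge l}\zeta(l').$$
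This is a finite sum.

\begin{theorem}[\cite{Nem}]\label{nem}
Suppose that the good resolution $\tX$ satisfies the end curve condition, and let
$l\in L'$. Then
\begin{itemize}
\item[(a)] the $\cO_{X,0}$-module $H^0(\cO(-l))$ is generated by $l$-monomials;
\item[(b)] $\mathfrak h(l)=Q(l)$.
\end{itemize}
\end{theorem}

By (\ref{RR}) and the vanishing theorem, $h^1(\cO(-l))$ therefore has the same
value on all resolutions with graph $\Gamma$ that satisfy the end curve
condition. We denote this value by $h_\Gamma(l)$.

Let $\sw(l)$ be the Seiberg--Witten invariant of $\Sigma$ for the spin$^c$
structure $[-l]*\sigma_{can}$, normalized as in \cite{BN}. For an integral
homology sphere it is the Casson invariant. For $l\ge0$ we have
\begin{equation}\label{swformula}
h_\Gamma(l)=-\sw(l)-\frac{(Z_K-2l)^2+|V|}{8}-Q(l).
\end{equation}
Indeed, if all $l_v$ lie in $[0,1)$, then $Q(l)=0$ and (\ref{swformula}) is the
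theorem of G. Braun and N\'emethi for splice quotients \cite{BN}. The general case
follows from (\ref{RR}).

\section{Families of resolutions}\label{fam}

\subsection{Completeness}
A \emph{family with graph $\Gamma$} is a holomorphic submersion
$\mathcal X\to B$ with two-dimensional fibers, together with divisors
$\mathcal E_v$, proper and smooth over $B$, that cut out on each fiber a normal
crossing configuration with graph $\Gamma$. We regard it as a germ along
$\mathcal E=\bigcup\mathcal E_v$. By Grauert's criterion each fiber $\tX_b$
resolves a normal singularity $X_b$. The Kodaira--Spencer map is denoted
$\rho_b:T_bB\to H^1(\tX_b,S)$.

Every $\tX$ is a fiber of a family that is complete at that fiber. To obtain one,
cover $\tX$ by two Stein open sets and change the gluing by the flows of vector
fields that represent a basis of $H^1(S)$.

\begin{theorem}[\cite{La73}]\label{laufer}
Suppose that $\rho_b$ is surjective. Consider a second family with graph $\Gamma$,
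over $P$, whose fiber at $p$ is identified with $\tX_b$. Then there is a map germ
$\varphi:(P,p)\to(B,b)$ such that $\rho_b\circ d\varphi=\rho_p$ and
$\tX_q\cong\tX_{\varphi(q)}$ for all $q$ near $p$.
\end{theorem}

Laufer states this for locally trivial deformations of a cycle $Z$, and shows that
a sufficiently large $Z$ determines $\tX$; see also the account in \cite{NN2}. The
tangent sheaf of $Z$ is $S/\Theta_{\tX}(-Z)$, which has the same $H^1$ as $S$ when
$Z$ is large.

\subsection{Line bundles in a family}
Locally over $B$ the pair $(\mathcal X,\mathcal E)$ is topologically trivial. So
the definition of $\cO(-l)$ by multivalued functions gives a line bundle on
$\mathcal X$. Its $H^1$ on the fibers is computed on a proper flat family of
cycles $Z_b$. In particular, the sets where $h^1(\tX_b,\cO(-l))\ge n$ are closed
and analytic.

\begin{lemma}\label{trivial}
Let $\cL$ be a line bundle on $\mathcal X$ that has degree zero on all exceptional
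curves.
\begin{itemize}
\item[(a)] If $p_g(X_b)$ is constant on a closed analytic set $A\subset B$, then
the set of $b\in A$ for which $\cL_b$ is trivial is closed and analytic.
\item[(b)] If $\cL_b$ is trivial, then $\cL$ is trivial on all fibers over some
analytic germ through $b$ of codimension at most $p_g(X_b)$.
\end{itemize}
\end{lemma}

\begin{proof}
Work locally on $B$, and fix a large $Z$. Since $E$ is a tree of rational curves,
$\cL$ is trivial on $\mathcal E$. The exponential identifies $\cO_{Z-E}(-E)$ with
the kernel of $\cO_Z^*\to\cO_E^*$. Hence $\cL$ defines a section $\sigma$ of the
first direct image $\mathcal R$ of $\cO_{Z-E}(-E)$ on $B$. The top direct image
commutes with base change, so the fiber of $\mathcal R$ at $b$ is
$H^1(\tX_b,\cO)$. The value $\sigma(b)$ vanishes exactly when $\cL_b$ is trivial.

In case (a), the restriction of $\mathcal R$ to the reduced space $A$ is locally
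free, which proves the claim. In case (b), choose a surjection
$\cO_B^{p_g}\to\mathcal R$ near $b$ and lift $\sigma$ to $\cO_B^{p_g}$. The lift
vanishes at $b$, and its zero set is the required germ.
\end{proof}

\begin{lemma}\label{firstorder}
Let $s\in H^0(\tX_b,\cO(-l))$, let $\tau\in T_bB$, and let $Z$ be large. If $s|_Z$
extends to the first order deformation of $Z$ in the direction $\tau$, then
$\rho_b(\tau)$ lies in the kernel of the map $H^1(S)\to H^1(\cO(-l))$ induced by
$\xi\mapsto\xi(s)$.
\end{lemma}

\begin{proof}
The deformation is glued from trivial pieces by the operators
$1+\varepsilon\xi_{ij}$, where $(\xi_{ij})$ represents $\rho_b(\tau)$. The same
operators glue the multivalued functions. An extension $(s+\varepsilon s_i)$
therefore exhibits $(\xi_{ij}(s))$ as a coboundary on $Z$.
\end{proof}

\section{Limits of splice quotients}\label{lim}

We argue by deleting one leaf at a time, as in \cite{Ok08,Nem}. In this section
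the graph need not be minimal, but we assume that it has a node. Fix a leaf $w$
with neighbor $u$. Let $\Gamma'=\Gamma-w$, let $\tX'\subset\tX$ be a small
neighborhood of the curves of $\Gamma'$, and put $D=E_w\cap\tX'$. We consider the
condition
$$(\ast)\qquad\tX'\text{ satisfies the end curve condition, and }
\cO_{\tX'}(D)\text{ is natural.}$$
If $\cO_{\tX'}(D)$ is natural, then natural line bundles on $\tX$ restrict to
natural line bundles on $\tX'$.

\begin{lemma}\label{inherit}
The end curve condition for $\tX$ implies $(\ast)$.
\end{lemma}

\begin{proof}
On $\tX'$, the divisor of the function $z_w^{|H|}$ is the sum of an exceptional
cycle and a positive multiple of $D$. So $\cO_{\tX'}(D)$ is natural. The sections
$z_{w'}$ with $w'\ne w$ then restrict to sections of the required kind. If $u$ is
a leaf of $\Gamma'$, the curve $D$ is an end curve for it.
\end{proof}

\begin{proposition}\label{bound}
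Suppose that some resolution with graph $\Gamma$ satisfies the end curve condition.
If $\tX$ satisfies $(\ast)$, then $h^1(\tX,\cO(-l))\le h_\Gamma(l)$ for all
$l\in L'$.
\end{proposition}

\begin{proof}
For $j\ge0$, put
$$G_j=H^0(\cO(-l-jE_w))\big/H^0(\cO(-l-(j+1)E_w)).$$
This is a space of sections of a line bundle of degree $d_j=-(l+jE_w)\cdot E_w$ on
$E_w$. Its dimension is the number of distinct vanishing orders of its elements
at the point $P=E_w\cap E_u$. Let $A_j$ be the set of values of $\alpha_w$ for
those $\alpha\in\N^W$ such that $D(\alpha)-l-jE_w$ is an effective integral cycle
supported on $\Gamma'$. It depends only on $\Gamma$, $l$ and $j$.

\smallskip
\emph{Step 1. We have $\dim G_j\le|A_j|$, with equality if $\tX$ satisfies the end
curve condition.}

Let $f$ be a section of $\cL=\cO(-l-jE_w)$ whose restriction to $E_w$ has order
$m$ at $P$. Then $m\le d_j$. Blow up $\tX'$ a total of $m+1$ times, each time at the
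point where the strict transform of $D$ meets the exceptional set, and let $F$ be
the last exceptional curve. The leaves of the new graph are $F$ and the leaves
$w'\ne w$ of $\Gamma$. By $(\ast)$, the new resolution satisfies the end curve
condition, with the strict transform of $D$ as the end curve for $F$. The
pullback of $\cL$ to it is natural.

Take coordinates at $P$ with $E_u=\{x=0\}$ and $D=\{y=0\}$. The order along $F$ is
the monomial valuation with weights $1$ and $m+1$. So $f$ has order $m$ along $F$.
By Theorem \ref{nem}(a), applied to the pullback of $\cL$ twisted by $-mF$, some
monomial section $g$ of $\cL|_{\tX'}$ also has order exactly $m$ along $F$. It
cannot vanish on $D$, since its order would then exceed $m$. Its divisor on $\tX'$
is therefore
$$R+\sum_{w'\ne w}\alpha_{w'}C_{w'},$$
where $R$ is an effective integral cycle on $\Gamma'$ with $R_u=m$. Comparing
intersection numbers with every $E_v$ gives
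$$l+jE_w+R=\sum_{w'\ne w}\alpha_{w'}E_{w'}^*+(d_j-m)E_w^*.$$
Hence $d_j-m\in A_j$, and the inequality follows.

If $\tX$ satisfies the end curve condition, then each $\alpha$ in the definition
of $A_j$ gives an element $z^\alpha$ of $G_j$ of order $d_j-\alpha_w$ at $P$. So
equality holds.

\smallskip
\emph{Step 2. Passage to $h^1$.}

Put $e=(E_w^*)_w$. Choose $r\equiv l$ with $r_w=l_w$ and $r\le(l_w/e)E_w^*$. For a
large multiple $n$ of $|H|$, put $l_n=r+nE_w^*$. By Lemma \ref{convex}, an
eigenfunction of order at least $l_w+ne$ along $E_w$ vanishes on the cycle
$(l_w/e+n)E_w^*$. This cycle dominates both $l_n$ and $l+neE_w$. Thus
$H^0(\cO(-l_n))=H^0(\cO(-l-neE_w))$, and (\ref{RR}) gives
\begin{equation}\label{sum}
h^1(\cO(-l))=\sum_{j<ne}\dim G_j+h^1(\cO(-l_n))+\chi(l)-\chi(l_n).
\end{equation}

The restriction of $\cO(-|H|E_w^*)$ to $\tX'$ is natural and has degree zero on
every curve, so it is trivial. The bundle therefore descends to the surface
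obtained from $\tX$ by contracting $\Gamma'$, and there it is ample over $X$.
Serre's vanishing theorem and the Leray sequence give, for large $n$,
$$h^1(\tX,\cO(-l_n))=h^1(\tX',\cO(-r)|_{\tX'}).$$
By $(\ast)$, the right side depends only on $\Gamma$ and $r$.

Now compare (\ref{sum}) for $\tX$ with (\ref{sum}) for a resolution that satisfies
the end curve condition, using the same $n$. This is legitimate by Lemma
\ref{inherit}, and Step 1 gives the result.
\end{proof}

\begin{proposition}\label{closed}
In any family whose graph is a tree of rational curves, the fibers that satisfy
the end curve condition form a closed analytic subset of the base.
\end{proposition}

\begin{proof}
We use induction on $|V|$. If there is no node, the subset is the whole base. We
may also assume that the subset is not empty. By induction, the set where
$\tX_b'$ satisfies the end curve condition is closed and analytic. The geometric
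genus of $\tX_b'$ is constant on it. Apply Lemma \ref{trivial}(a) to the quotient
of $\cO(D)$ by the natural bundle with the same degrees. It shows that the set
$B'$ where $(\ast)$ holds is closed and analytic.

Let $w'$ be any leaf of $\Gamma$, with neighbor $u'$. A section of
$\cO(-E_{w'}^*)$ that is nonzero on $E_{u'}$ has no zero on the connected curve
$E-E_{w'}$, because the bundle has degree zero there. So the end curve condition
at $w'$ says that
$$\mathfrak h(E_{w'}^*+E_{u'})>\mathfrak h(E_{w'}^*).$$
By (\ref{RR}), the whole condition is decided by the numbers $h^1(\cO(-l))$ for
$l$ in a fixed finite set $\Lambda$. By Lemma \ref{inherit} and Proposition
\ref{bound}, it holds exactly on
$$\{b\in B'\ :\ h^1(\tX_b,\cO(-l))\ge h_\Gamma(l)\text{ for all }l\in\Lambda\},$$
which is closed and analytic.
\end{proof}

\section{The normal bundle}\label{normal}

Throughout this section $X$ is a splice quotient as in Theorem \ref{ect}. Put
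$C=\sum C_w$, let $S'\subset S$ be the sheaf of vector fields tangent to $E+C$,
and put
$$\cN=\bigoplus_{v\text{ a node}}\cO(-E_v^*)^{\oplus(\delta_v-2)}.$$
The series $z_w\,\partial F_{v,i}/\partial z_w$ involves only $E_v^*$-monomials. So
these series define a map $\cO^t\to\cN$, and the ordinary Jacobian matrix defines
a map $\bigoplus_w\cO(-E_w^*)\to\cN$.

\subsection{The exact sequence}
The first sequence below expresses a transversality property that is closely
related to the Newton non-degeneracy of splice equations, proved by M. A. Cueto,
P. Popescu-Pampu and D. Stepanov \cite{CPS}. We give a direct proof of the form
we need.

\begin{proposition}\label{exact}
The maps $\xi\mapsto(\xi(z_w)/z_w)_w$ and $\xi\mapsto(\xi(z_w))_w$ give exact
sequences
\begin{gather}
0\to S'\to\cO^t\to\cN\to0,\label{seq1}\\
0\to S\to\bigoplus_{w\in W}\cO(-E_w^*)\to\cN\to0.\label{seq2}
\end{gather}
\end{proposition}

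\begin{proof}
We first show that $S'$ is a subbundle of $\cO^t$ along $E$. Equivalently, the
forms $dz_w/z_w$ generate $\Omega^1(\log(E+C))$ there. Fix $v$, and fix two of the
points $P,P'$ where $E_v$ meets the rest of $E+C$. Choose end curves $C_w$ and
$C_{w'}$ that lie beyond $P$ and $P'$, respectively, and put
$$\eta=\frac1{(E_w^*)_v}\frac{dz_w}{z_w},\qquad
\eta'=\frac1{(E_{w'}^*)_v}\frac{dz_{w'}}{z_{w'}}.$$
Both have residue $1$ along $E_v$, so $\eta-\eta'$ restricts to a logarithmic form
on $E_v$. By Lemma \ref{convex}, its residue is positive at $P$, negative at $P'$,
and zero elsewhere. A form on $\PP^1$ with exactly two simple poles has no zeros.
Hence $\eta$ and $\eta'$ generate $\Omega^1(\log(E+C))$ at $P$, at $P'$, and at
every point of $E_v$ that lies on no other component. These points cover $E$ as
$v$, $P$ and $P'$ vary.

Over $U$ the sequence (\ref{seq1}) is exact, because $Y-\{0\}$ is a smooth
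complete intersection that is transverse to the coordinate hyperplanes. So
$\cO^t/S'\to\cN$ is a map between bundles of rank $t-2$, and its determinant
vanishes on a divisor supported on $E$. The first Chern class of $\cO^t/S'$ is
$K+E+C$. By (\ref{ZK}), this is numerically equal to
$-\sum_{\delta_v\ge3}(\delta_v-2)E_v^*=c_1(\cN)$. The divisor of the determinant is
thus orthogonal to every $E_v$, and so it is zero. This proves (\ref{seq1}).

Finally, $\cO(-E_w^*)\cong\cO(C_w)$, and $S/S'$ maps isomorphically onto
$\bigoplus_w\cO(C_w)/\cO$. Hence (\ref{seq2}) follows from (\ref{seq1}).
\end{proof}

Put
$$T^{\mathrm{sp}}=\ker\Big(H^1(S)\to\bigoplus_wH^1(\cO(-E_w^*))\Big).$$
By (\ref{seq2}), this is the image of the connecting map
$\partial:H^0(\cN)\to H^1(S)$. Since $H^2(S)=0$, we get
\begin{equation}\label{codim}
\dim H^1(S)/T^{\mathrm{sp}}=\sum_{v\in V}(2-\delta_v)\,h^1(\cO(-E_v^*)).
\end{equation}

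\subsection{Deforming the equations}
\begin{proposition}\label{integrate}
There is a family with graph $\Gamma$ over a smooth germ $(P,0)$, with central
fiber $\tX$, such that all fibers satisfy the end curve condition and $\rho_0$ maps
$T_0P$ isomorphically onto $T^{\mathrm{sp}}$.
\end{proposition}

\begin{proof}
We place $\tX$ in a toric variety, as is done for Cox rings of quotient
singularities in \cite{DB}. Take variables $x_v$ for $v\in V$ and $s_w$ for
$w\in W$, with degrees $E_v$ and $-E_w^*$ in $L'$. They correspond to the vertices
of the dual tree of $E+C$. For each edge of that tree, consider the open set where
all variables other than the two at its ends are nonzero.

The degrees of these other variables generate $L'$. To see this, start from the
leaves and move toward the chosen edge. The relation
$E_v=-\sum_j(E_v\cdot E_j)E_j^*$ expresses the dual cycle of the next vertex in
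terms of $E_v$ and of dual cycles already obtained. So the torus
$\operatorname{Hom}(L',\C^*)$ acts freely on the open set, with quotient
$\C^2\times(\C^*)^{t-2}$.

These charts glue to a smooth toric variety $\mathbb T$. Its rays in $\Q^W$ are
spanned by the vectors $((E_w^*)_v)_{w\in W}$ and by the coordinate vectors. The
cones do form a fan. Indeed, any two points of the tree lie on a path that joins
two end curves $C_w$ and $C_{w'}$. By Lemma \ref{convex}, the ratio of the $w$- and
$w'$-coordinates is strictly monotone along that path.

The sections that define the $E_v$ and the $C_w$ give a map $\tX\to\mathbb T$, under
which $z_w=s_w\prod_vx_v^{(E_w^*)_v}$. The toric boundary pulls back to $E+C$. The
logarithmic tangent bundle of $\mathbb T$ is $\cO^t$, and the logarithmic
differential of our map is the first arrow in (\ref{seq1}). So the map is an
immersion, transverse to all the toric strata.

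If $G$ is a convergent series in $E_v^*$-monomials, then
$\widetilde G=G(z)\prod_ux_u^{-(E_v^*)_u}$ is a holomorphic section, near the image
of $E$, of the line bundle of degree $-E_v^*$ on $\mathbb T$. By the surjectivity
in (\ref{seq1}), the equations $\widetilde F_{v,i}=0$ define a smooth surface there,
transverse to the strata. The map from $\tX$ to this surface is a local
isomorphism. It is injective on $E$: different strata of $E$ go to different orbits,
and each $E_v\cong\PP^1$ is an unramified cover of its image. So we may identify
$\tX$ with this surface, and (\ref{seq1}) with its normal bundle sequence.

Choose $g_1,\dots,g_k\in H^0(\cN)$ such that the $\partial g_j$ form a basis of
$T^{\mathrm{sp}}$. By Theorem \ref{nem}(a), the $(v,i)$-component of $g_j$ is the
restriction of a convergent series $G_{j,v,i}$ in $E_v^*$-monomials. For small
$\varepsilon\in\C^k$, the equations
\begin{equation}\label{deformed}
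\widetilde F_{v,i}+\sum_j\varepsilon_j\widetilde G_{j,v,i}=0
\end{equation}
define smooth surfaces near $E$ that are transverse to the strata. They form a
family with graph $\Gamma$. On each fiber, the function $z_w^{|H|}$ shows that
$\{s_w=0\}$ is an end curve. As for any embedded deformation, the Kodaira--Spencer
class of $\partial/\partial\varepsilon_j$ is $\partial g_j$, up to sign.
\end{proof}

\section{Proof of the Main Theorem}\label{proofsec}

\subsection{Smoothness and codimension}\label{smooth}
Part (i) follows from Theorem \ref{ect} and Proposition \ref{closed}. Give $\Bsp$
its reduced structure, and let $b\in\Bsp$. We claim that, in any family, the
Zariski tangent space satisfies
\begin{equation}\label{tangent}
\rho_b(T_b\Bsp)\subset T^{\mathrm{sp}}.
\end{equation}
Fix a large cycle $Z$. On $\Bsp$ the number
$h^1(Z_{b'},\cO(-E_w^*))=h_\Gamma(E_w^*)$ does not depend on $b'$, and hence
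neither does $h^0$. By Grauert's base change theorem, the section $z_w|_{Z_b}$
extends over a neighborhood of $b$ in $\Bsp$. In particular it extends along every
vector of $T_b\Bsp$. Lemma \ref{firstorder} now gives (\ref{tangent}).

Suppose first that $\rho_b$ is bijective. Theorem \ref{laufer}, applied to the
family of Proposition \ref{integrate}, gives an immersion $(P,0)\to(B,b)$ with
image in $\Bsp$. So $\Bsp$ contains a manifold germ of dimension
$\dim T^{\mathrm{sp}}$. By (\ref{tangent}), its embedding dimension is at most
$\dim T^{\mathrm{sp}}$. Therefore $\Bsp$ equals that manifold near $b$. By
(\ref{codim}) and (\ref{swformula}), its codimension is $c(\Gamma)$.

If $\rho_b$ is only surjective, take a submanifold $B_0$ through $b$ on which it is
bijective. Theorem \ref{laufer} gives a submersion $(B,b)\to(B_0,b)$ under which
$\Bsp$ is the preimage of $B_0^{\mathrm{sp}}$. This proves (ii) and the equality
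in (iii).

\subsection{The lower bound}
By (\ref{codim}), $c(\Gamma)$ is the rank of the map
$H^1(S)\to\bigoplus H^1(\cO(-E_w^*))$. Write $K$ for the canonical bundle of $\tX$.
By duality, $c(\Gamma)$ is also the rank of
$$\bigoplus_wH^1_E\big(K(E_w^*)\big)\to H^1_E\big(\Omega^1(\log E)\otimes K\big),
\qquad(\eta_w)\mapsto\sum_wdz_w\otimes\eta_w.$$
For a locally free sheaf $\mathcal F$, the space $H^1_E(\mathcal F)$ contains
$H^0(U,\mathcal F)/H^0(\tX,\mathcal F)$. For $\mathcal F=K$ the two are equal and
have dimension $p_g$ \cite{La72}.

Let $\omega$ be a generator of the canonical module of $Y$ that is an eigenvector
for $H$. Every $2$-form on $U$ can be written $f\omega$, with $f$ in one fixed
eigenspace of $\cO_{Y,0}$. Express $f$ as a series in the $z_w$ with the same
character. Then
$$df\otimes\omega=\sum_wdz_w\otimes\frac{\partial f}{\partial z_w}\,\omega,$$
so the class of $df\otimes\omega$ lies in the image of the map above.

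Suppose that this class is zero and that $f(0)=0$. Near a general point of
$E_v=\{x=0\}$, the form $(x\,\partial f/\partial x)\,\omega$ is then holomorphic.
Since $f$ has positive order along $E_v$, the function $x\,\partial f/\partial x$
has the same order. So $f\omega$ is holomorphic on $\tX$.

The rank is therefore at least the dimension of the subspace of $H^1_E(K)$ given by
the forms $f\omega$ with $f(0)=0$. This subspace has codimension at most one. If $X$
is not Gorenstein, the character of $f$ is nontrivial, and $f(0)=0$ always holds.
This completes the proof of the Main Theorem.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
If $c(\Gamma)=0$, then by (iii) a splice quotient with graph $\Gamma$ is rational, or
is Gorenstein with $p_g=1$. In the second case it is minimally elliptic
\cite{La77}. The converse follows from (ii) and Okuma's theorem \cite{Ok06}.

For (b), the bundle $K\otimes\cO(Z_K)$ has degree zero on every $E_v$, and it is
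trivial exactly when the singularity is $\Q$-Gorenstein. Splice quotients are
$\Q$-Gorenstein, so Lemma \ref{trivial}(b) applies.
\end{proof}

\subsection{Star-shaped graphs}
Let $\Gamma$ have a central curve $E_0$ with $E_0^2=-b$, and $t\ge3$ strings with
continued fractions $\alpha_i/\omega_i$, read from the center. For $k\ge0$ put
$$n_k=\sum_i\lceil k\omega_i/\alpha_i\rceil-kb-1,\qquad
e_k=\#\{i\ :\ k\omega_i\equiv1\bmod\alpha_i\}.$$

\begin{proposition}\label{star}
We have $\displaystyle c(\Gamma)=\sum_{k\,:\,n_k>0}(2n_k+t-2-e_k)$.
\end{proposition}

\begin{proof}
Take $X$ weighted homogeneous. Its ring is
$\bigoplus_kH^0(\PP^1,\lfloor k\Delta\rfloor)$, where
$\Delta=bP_0-\sum(\omega_i/\alpha_i)P_i$ \cite{Pi77}. The end curves $C_i$ are the
closures of the orbits over the $P_i$. Likewise $\cO(-E_0^*)\cong\cO(C_0)$ for the
closure $C_0$ of the orbit over a general point $P_0$. Set $\alpha_0=1$.

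Contract the strings. The higher direct images of $\cO(C_i)$ vanish, because its
degrees on the strings are nonnegative. Its direct image is the divisorial sheaf
of $C_i$, because the dual cycle of the end of a string, taken within that string,
has all coefficients less than $1$. As in \cite{Pi77}, it follows that
\begin{equation}\label{graded}
H^j(\tX,\cO(C_i))=\bigoplus_{k\ge0}
H^j\big(\PP^1,\lfloor k\Delta+P_i/\alpha_i\rfloor\big),
\end{equation}
where for $j=0$ we use algebraic sections. For $j=1$, a degree $k$ with $n_k\le0$
contributes nothing. A degree with $n_k>0$ contributes $tn_k-e_k$ to the sum over
the leaves and $n_k-1$ to the term of the node. Now apply (iii).
\end{proof}

For $\Sigma(p,q,r)$ we have $t=3$ and $n_k\le1$. By duality, the degrees with
$n_k=1$ correspond to the monomial $2$-forms with a pole along $E$. The exponent of
the $i$-th variable in such a form is the residue of $k\omega_i-1$ modulo
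$\alpha_i$. So $3-e_k$ is the number of variables that occur in it. This gives the
first two items of Example \ref{ex}.

\begin{corollary}\label{whcor}
Let $X\subset\C^3$ be a weighted homogeneous isolated singularity with $\qhs$ link,
of degree $d$ for the weights $w_1,w_2,w_3$, whose graph has a node. Put
$a=d-\sum w_i$, and let $N(m)$ be the number of monomials of weight at most $m$.
Let $B$ be the part of nonnegative weight of the semiuniversal deformation of $X$.
Then near the origin the splice quotients form a submanifold of $B$ of codimension
$$c(\Gamma)-\sum_{i=1}^3N(a-w_i).$$
\end{corollary}

\begin{proof}
The family over $B$ has a simultaneous resolution with graph $\Gamma$, and it
induces every deformation of the equation by terms of weight at least $d$
\cite{Pi78,Wa76}. We work with graded algebraic cohomology. By (\ref{seq2}),
(\ref{graded}) and the five lemma, restriction identifies $H^1(S)$ with the part of
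$H^1(U,\Theta)$ of nonnegative weight. The map $\rho_0$ becomes the usual inclusion
of $T^1_{\ge0}$ in this space.

Now use the sequence $0\to\Theta_U\to\cO_U^3\to\cO_U\to0$ of the hypersurface, and
the duality between $H^1(U,\cO)_k$ and the functions of weight $a-k$. They show
that $\rho_0$ has corank $\sum N(a-w_i)$. There is no term from the equation,
because $a<d$.

The equations (\ref{deformed}) add only terms of nonnegative relative weight to the
equations of $Y$. The associated graded rings of the quotients by $H$ thus form a
flat deformation of the ring of $X$. Its three generators and its one relation
lift, so this family is induced from $B$. Together with (\ref{tangent}), this shows
as in \S\ref{smooth} that $\Bsp$ is smooth of dimension $h^1(S)-c(\Gamma)$.
\end{proof}

For $z^2=x^4+y^9$ we have $b=1$, and the strings are $2/1$, $9/2$ and $9/2$. Only
$n_1=n_5=1$ are positive, with $e_1=1$ and $e_5=3$. So $c(\Gamma)=2$. The weights
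are $9,4,18$ and $a=5$, so the codimension in Corollary \ref{whcor} is $2-1=1$.

\subsection{An example with two nodes}
Suppose that a section of $\cO(-E_v^*)$ cuts out a curve $C_v$ transverse to $E_v$.
Duality and the sequence $0\to K(-C_v)\to K\to K|_{C_v}\to0$ show that
$p_g-h^1(\cO(-E_v^*))$ is the dimension of the space of polar parts along $C_v$ of
the $2$-forms on $U$ (compare \cite{NN1}).

The surface $z^7=y^5+(x^3+y^2)^2$ has the splice equations $g=x^3+y^2$ and
$z^7=y^5+g^2$. The orders of $(x,y,g,z)$ along the two nodes are $(14,21,42,12)$
and $(28,42,105,30)$. The generator $\omega$ has poles of order $38$ and $90$ there.
A basis of $H^1_E(K)$ is given by the products of $\omega$ with
$$1,\ z,\ x,\ y,\ z^2,\ xz,\ x^2,\ yz,\ xy;\qquad z^3;\qquad x^3,\ x^2z,\ xz^2.$$
The first nine have poles along both nodes, the next one only along the first node,
and the last three only along the second. So $p_g=13$.

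A monomial form has a pole on the end curve of a variable exactly when it does not
involve that variable and has a pole along the adjacent node. The pole orders that
occur on each curve are distinct. The values of $h^1(\cO(-E_v^*))$ are therefore
$7,6,1,7$ at the leaves of $x,y,g,z$, and $3,1$ at the two nodes. Hence
$c(\Gamma)=21-4=17$.

\end{document}
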